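# The degree of a discotope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo and Meroni proved that the extreme points of a generic Minkowski sum of $N\ge d-1$ two-dimensional discs in $\mathbb R^d$ have as Zariski closure an irreducible hypersurface of degree at most $2^N\binom N{d-1}$. We show that this bound is attained. We then extend the result to discs of arbitrary dimensions spanning an arbitrary subspace arrangement. The degree is at most $2^N$ times an explicit lattice point count. We characterize equality, show that it holds for generic discs in every arrangement, and compute all polar degrees for such discs. In particular, we prove the irreducibility conjecture of Gesmundo and Meroni and the birationality they expected. We also disprove their conjecture on real points and prove a corrected version.

## 1. Introduction

A *disc* in $\mathbb R^d$ is the image $D_i$ of the unit ball of $\mathbb R^{m_i}$ under a real $d\times m_i$ matrix $A_i$ of rank $m_i$. A *discotope* is a Minkowski sum $\mathcal D=D_1+\dots+D_N$ of discs. **Except in Corollary 4, we assume $m_i\ge2$ for all $i$.** Two varieties $\mathcal E\subseteq\mathcal S\subseteq\mathbb C^d$ are attached to $\mathcal D$:

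- $\mathcal E$ is the Zariski closure of the set of extreme points of $\mathcal D$.
- $\mathcal S$, the *purely nonlinear part*, is the Zariski closure of $(\partial D_1+\dots+\partial D_N)\cap\partial\mathcal D$. Here $\partial D_i$ is the relative boundary.

### Previous results

The best results I know of are those of Gesmundo and Meroni [GM], whose arXiv numbering we follow. For generic discs they showed:

- If all $m_i=2$ and $N\ge d-1$, then $\mathcal S=\mathcal E$ is an irreducible hypersurface and $\deg\mathcal S\le 2^N\binom N{d-1}$. This is their main result, Theorem 6.1.
- If $\sum(m_i-1)\le d-1$, then $\mathcal S$ is irreducible of degree $2^N$ (Theorem 4.3).
- If all $m_i=d$, then $\mathcal S$ is irreducible (Remark 3.4).

For the *dice*, the sum of the three unit coordinate discs in $\mathbb R^3$, the surface $\mathcal S$ has degree 24 and is birational to a K3 surface [MM; GM, §7].

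Gesmundo and Meroni conjectured that $\mathcal S$ is irreducible for generic discs of any dimensions $m_i\ge 2$ (Conjecture 8.2). They expected the critical locus of the addition map to be irreducible and birational to $\mathcal S$, and they asked for its degree. They also conjectured that $\mathcal D$ is the convex hull of the real points of $\mathcal S$ (Conjecture 8.5). We settle all of these questions.

### Notation

Dots and $\perp$ refer to the standard complex *bilinear* form. Put
$$Q_i=A_iA_i^T,\qquad q_i(u)=u\cdot Q_iu,\qquad L_i=A_i\mathbb C^{m_i},\qquad L_I=\sum_{i\in I}L_i .$$
Define
$$P=\Big\{a\in\mathbb Z_{\ge0}^N:\ \sum_{i\in I}a_i<\dim L_I\ \text{ for all nonempty } I\subseteq\{1,\dots,N\}\Big\}.$$
Let $p_k$ be the number of $a\in P$ with $|a|:=\sum a_i=k$, and let $r=\max\{k:p_k>0\}$. Then $1\le r\le d-1$.

On $W=\bigoplus_i\mathbb C^{m_i}$ we have the addition map $\Sigma(y)=\sum A_iy_i$ and the varieties
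$$\Omega=\{y:\ y_i\cdot y_i=1\ \forall i\},\qquad \Gamma=\overline{\{(\lambda_iA_i^Tu)_i:\ \lambda\in\mathbb C^N,\ u\in\mathbb C^d\}},\qquad Z=\Gamma\cap\Omega .$$
Let $\operatorname{crit}\Sigma\subseteq\Omega$ be the locus where the differential of $\Sigma|_\Omega$ is not surjective. For $0\ne u\in\mathbb C^d$ put
$$J(u)=\{j: A_j^Tu=0\},\qquad I(u)=\{i\notin J(u): q_i(u)=0\}.$$
We use three conditions.

- **(NC)** *No cancellation.* If $y\in\Gamma$, $\Sigma(y)=0$ and $y_i\cdot y_i=0$ for all $i$, then $y=0$.
- **(T)** *Transversality.* For every $u\neq0$, the vectors $Q_iu$, $i\in I(u)$, are linearly independent modulo $L_{J(u)}$.
- **(G)** *General position.* For all $I$, we have $\dim L_I=\min(d,\sum_{i\in I}m_i)$.

Finally, let $\operatorname{Con}\subset\mathbb P^d\times\check{\mathbb P}^d$ be the conormal variety of the projective closure of $\mathcal E$. Let $\alpha,\beta$ be the hyperplane classes of the two factors. The *polar degrees* of $\mathcal E$ are $\delta_k=\int_{\operatorname{Con}}\alpha^k\beta^{d-1-k}$.

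### New results

**Theorem 1 (arbitrary discotopes).**

(a) The variety $\mathcal E$ is irreducible of dimension $r$. If no two discs are homothetic, then $Z$ is irreducible and $\Sigma:Z\to\mathcal E$ is birational.

(b) We have $\deg\mathcal E\le 2^Np_r$, with equality if and only if (NC) holds.

(c) Condition (T) implies (NC). It holds for generic discs with any prescribed spans, and also for generic matrices $A_1,\dots,A_N$.

(d) If (T) holds, then $\delta_k=2^Np_k$ for $0\le k\le d-1$.

A generic discotope satisfies both (G) and (T), and has no homothetic discs. So the next theorem applies to it.

**Theorem 2 (general position).** Assume (G).

(a) The variety $\mathcal S$ equals $\mathcal E$, and so is irreducible of dimension $r=\min(d-1,\sum(m_i-1))$. If no two discs are homothetic, then $\operatorname{crit}\Sigma$ is irreducible and $\Sigma$ maps it birationally to $\mathcal S$.

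(b) If (T) holds, then
$$\boxed{\ \deg\mathcal S=2^N\,[z^r]\prod_{i=1}^N(1+z+\dots+z^{m_i-1})\ }$$
where $[z^r]$ denotes the coefficient of $z^r$.

(c) Suppose that all $m_i=2$ and $N\ge d-1$, and let $b_i,c_i$ be the columns of $A_i$. Then $\deg\mathcal S=2^N\binom N{d-1}$ if and only if every family of at most $d$ vectors $b_i\pm\sqrt{-1}\,c_i$ with distinct indices $i$ is linearly independent.

(d) If (T) holds and $r=d-1$, then $\mathcal S$ is birational to a complete intersection $X\subset\mathbb P^{d+N-1}$ of $N$ quadrics, with canonical singularities and $\omega_X=\mathcal O_X(N-d)$. Thus $\mathcal S$ has Kodaira dimension $-\infty$, $0$ or $d-1$ according as $N<d$, $N=d$ or $N>d$.

**Theorem 3 (real points).**

(a) Every $\mathcal D$ is the closed convex hull of the *smooth* real points of $\mathcal E$.

(b) If $d=2$, then $\mathcal D$ is the convex hull of all real points of $\mathcal S$.

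(c) If $d\ge3$, $N\ge d-1$, and (G) and (T) hold, then the set of real points of $\mathcal S$ is unbounded. Hence Conjecture 8.5 of [GM] is false.

**Corollary 4 (segments).** Let $\mathcal D'$ be a generic sum of $n\ge1$ segments and $N\ge1$ discs of dimensions $m_i\ge2$. Let $\mathcal D$ be the sum of these $N$ discs. Then the purely nonlinear part of $\mathcal D'$ consists of exactly $2\sum_{k=0}^{d-1}\binom{n-1}{k}$ translates of that of $\mathcal D$.

**Examples.**

1. For $N$ generic full-dimensional ellipsoids, the degree is $2^N\binom{N+d-2}{d-1}$. For $N=2$ this recovers the classical degrees 8 and 12 of the parallel curve of an ellipse and the parallel surface of an ellipsoid.
2. Take a connected graph with $d$ vertices and $N$ edges. For each edge $ij$, take a generic disc in the coordinate plane $\langle e_i,e_j\rangle$. Then $P$ is the set of indicator vectors of forests, so $\deg\mathcal E$ is $2^N$ times the number of spanning trees.

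The idea of cutting a cone by $N$ quadrics comes from [GM, §6], where the cone is determinantal. We use the cone $\Gamma$, whose degree follows from a theorem of Li. The main work is to decide when the addition map lowers the degree.

## 2. The cone and the extreme points

Let $M\subseteq\prod_i\mathbb P^{m_i-1}$ be the closure of the image of the rational map $u\mapsto([A_i^Tu])_i$. We use the following result.

**Li's theorem** [Li, Theorem 1.1]. *The variety $M$ has dimension $r$. Let $H_i$ be the hyperplane class of the $i$-th factor. For $|a|=r$, the multidegree $\int_M\prod H_i^{a_i}$ is $1$ if $a\in P$ and $0$ otherwise.*

This is Li's statement for the vector space $\mathbb C^d/\bigcap_i L_i^\perp$ and the images in it of the subspaces $L_i^\perp$.

**Lemma 5.** The cone $\Gamma$ is irreducible of dimension $r+N$ and degree $p_r$. The scheme $Z=\Gamma\cap\Omega$ is reduced of pure dimension $r$, and each of its components dominates $M$.

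*Proof.* The first assertion is van der Waerden's relation between degree and multidegrees. We recall the argument. The ideal of $\Gamma$ is the multihomogeneous prime ideal of $M$. When all $b_i$ exceed some constant, its multigraded Hilbert function $H(b)$ is a polynomial with leading form
$$\sum_{a\in P,\ |a|=r}\ \prod_i \frac{b_i^{a_i}}{a_i!}.$$
Since the coordinate ring is a domain, $H$ is nondecreasing in each variable. Hence $H(b)=O(|b|^r)$ for all $b\neq0$. Only $O(n^{N-2})$ vectors with $|b|=n$ lie outside the polynomial range. Therefore
$$\sum_{|b|=n}H(b)=p_r\frac{n^{r+N-1}}{(r+N-1)!}+O(n^{r+N-2}),$$
which gives the dimension and the degree.

On the open set where all $y_i\ne0$, the cone $\Gamma$ is the full preimage of $M$ under the torus bundle $y\mapsto([y_i])_i$. This map restricts to an étale map $\Omega\to\prod\mathbb P^{m_i-1}$. So the scheme $Z$ is étale over $M$, and the second assertion follows. ∎

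Let $\mathcal U=\{u\in\mathbb R^d:q_i(u)>0\ \forall i\}$. This is the complement of finitely many subspaces of codimension at least two, so it is connected. Define the analytic semialgebraic map
$$g:\mathcal U\to Z,\qquad g_i(u)=A_i^Tu/\sqrt{q_i(u)} .$$
Then $\Sigma g$ is the gradient of the support function $\sum\sqrt{q_i}$ of $\mathcal D$. This standard parametrization is also used in [GM, §5] and [CS]. For $y\in W$ put
$$\Theta(y)=\sum_{i:\,y_i\ne0}A_i(y_i^\perp)\subseteq\mathbb C^d .$$

**Lemma 6.** The variety $\mathcal E$ is the Zariski closure of $\Sigma g(\mathcal U)$, and it is irreducible of dimension $r$. The Zariski closure $Z_1$ of $g(\mathcal U)$ is a component of $Z$. Moreover,
$$\dim\Theta(y)\le r\qquad\text{for all }y\in\Gamma. \tag{1}$$

*Proof.* The face of $D_i$ exposed by $u$ is the point $A_ig_i(u)$ if $q_i(u)>0$, and is all of $D_i$ otherwise. Exposed faces add under Minkowski sums. So $\Sigma g(\mathcal U)$ is exactly the set of exposed points of $\mathcal D$. By Straszewicz's theorem [Sch, Theorem 1.4.7], the exposed points are dense in the extreme points. Thus their Zariski closure is $\mathcal E$.

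Analytic functions on the connected set $\mathcal U$ form a domain. Hence $\mathcal E$ and $Z_1$ are irreducible.

Let $\Pi_i$ be the orthogonal projection of $\mathbb R^{m_i}$ onto $g_i(u)^\perp$. Then
$$dg_i=\frac{\Pi_iA_i^T}{\sqrt{q_i(u)}},\qquad d(\Sigma g)=\sum_i\frac{A_i\Pi_iA_i^T}{\sqrt{q_i(u)}} .$$
The summands on the right are positive semidefinite. So $d(\Sigma g)$ has the same kernel as $dg$, and its complexified image is $\Theta(g(u))$.

The rank of $dg$ equals the rank of the differential of $u\mapsto([A_i^Tu])_i$, whose maximum is $\dim M=r$. Therefore the semialgebraic sets $g(\mathcal U)$ and $\Sigma g(\mathcal U)$ have dimension $r$, and so do their Zariski closures.

This also proves (1) at the points $(\lambda_ig_i(u))_i$ with all $\lambda_i\neq0$, which are Zariski dense in $\Gamma$. For every $y\in W$, the space $\Theta(y)$ is spanned by the vectors $A_iKy_i$, where $1\le i\le N$ and $K$ runs through a basis of the skew-symmetric $m_i\times m_i$ matrices. These vectors depend linearly on $y$. So (1) is a Zariski closed condition and holds on all of $\Gamma$. ∎

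## 3. Birationality

Let
$$X=\{[u:t]\in\mathbb P^{d+N-1}:\ t_i^2=q_i(u)\ \forall i\},$$
and let $X^\circ$ be the open subset where all $t_i\ne0$. The projection $X\to\mathbb P^{d-1}$, $[u:t]\mapsto[u]$, is finite. So $X$ is a complete intersection of pure dimension $d-1$, and $X^\circ$ is dense in it. On $X^\circ$ the projection is étale. Define
$$\psi:X^\circ\to Z,\quad \psi(u,t)=(A_i^Tu/t_i)_i,\qquad\qquad \gamma=\Sigma\psi=\sum_iQ_iu/t_i .$$
Every component of $Z$ dominates $M$, so $\psi(X^\circ)$ is dense in $Z$. We write $[u:s]\in\check{\mathbb P}^d$ for the hyperplane $\{[x:x_0]:u\cdot x=sx_0\}$.

**Lemma 7.** Suppose that no two discs are homothetic. Then $X$ and $Z$ are irreducible, and
$$[u:t]\longmapsto\big([\gamma(u,t):1],\ [u:\textstyle\sum t_i]\big) \tag{2}$$
is a birational map from $X$ to $\operatorname{Con}$. The map $\Sigma:Z\to\mathcal E$ is birational. If $r=d-1$, then so is $\gamma:X^\circ\to\mathcal E$.

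*Proof.* We begin with a Galois argument like the one used for $k$-ellipses in [NPS]. Each $q_i$ is either irreducible over $\mathbb C$ or equal to $\ell\bar\ell$, with $\ell,\bar\ell$ independent linear forms. No two $q_i$ are proportional, so they are squarefree and pairwise coprime. Thus no nonempty product of distinct $q_i$ is a square in $\mathbb C(u)$.

By Kummer theory, $\mathbb C(u)[t]/(t_i^2-q_i)_i$ is a field of degree $2^N$ over $\mathbb C(u)$. So $X$ is irreducible, and hence $Z=Z_1$. The $t_i$ are linearly independent in this field, so the $2^N$ sums $\sum\pm t_i$ are distinct. It follows that (2) is generically injective.

Writing $y=\psi(u,t)$, we have
$$u\cdot\gamma=\sum t_i,\qquad u\cdot d\gamma=\sum t_i\,(y_i\cdot dy_i)=0 .$$
The map $\gamma$ dominates $\mathcal E$. By generic smoothness, the hyperplane $[u:\sum t_i]$ is therefore tangent to $\mathcal E$ at $\gamma(u,t)$ for general $[u:t]$. So (2) maps into $\operatorname{Con}$. Both $X$ and $\operatorname{Con}$ are irreducible of dimension $d-1$, so (2) is birational.

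We obtain field inclusions
$$\mathbb C(\mathcal E)\subseteq\mathbb C(Z)\subseteq\mathbb C(X)=\mathbb C(\operatorname{Con}).$$
Over the smooth locus of $\mathcal E$, the conormal variety is a projective bundle. So $\mathbb C(\operatorname{Con})$ is purely transcendental over $\mathbb C(\mathcal E)$, of transcendence degree $d-1-r$. Since $\dim Z=\dim\mathcal E$, the field $\mathbb C(Z)$ is algebraic over $\mathbb C(\mathcal E)$, and so equals it. If $r=d-1$, all three fields coincide. ∎

Lemmas 6 and 7 prove **Theorem 1(a)**.

## 4. The degree: proof of Theorem 1(b)

We use the refined Bézout inequality [Ful, Example 12.3.1]: the degrees of the irreducible components of an intersection of projective varieties sum to at most the product of the degrees of those varieties.

It has the following standard consequence. Suppose that a linear projection with centre $\Lambda$ maps an irreducible projective variety $Y$ to $Y'$ dominantly, with finite generic degree $e$. Then
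$$e\deg Y'\le\deg Y,\quad\text{with equality if and only if }Y\cap\Lambda=\emptyset. \tag{3}$$
Indeed, $\dim Y$ general hyperplanes through $\Lambda$ cut $Y$ in $Y\cap\Lambda$ and in $e\deg Y'$ further points. At these further points the intersection is transversal.

We work in $\mathbb P(W\oplus\mathbb C)$, with coordinates $[y:y_0]$. The closure $\overline\Gamma=\{[y:y_0]:y\in\Gamma\}$ has dimension $r+N$ and degree $p_r$. Put
$$Z'=\overline\Gamma\cap\{y_i\cdot y_i=y_0^2\ \forall i\},\qquad \Gamma_0=\{y\in\Gamma:y_i\cdot y_i=0\ \forall i\}.$$
The affine part of $Z'$ is $Z$, and its part at infinity is $\mathbb P\Gamma_0$. The map $[y:y_0]\mapsto[\Sigma y:y_0]$ is a linear projection with centre $\Lambda=\mathbb P(\ker\Sigma)\subset\{y_0=0\}$. Condition (NC) says exactly that $Z'\cap\Lambda=\emptyset$.

**The bound, and necessity of (NC).** The closure $\overline{Z_1}$ is a component of $Z'$. By Lemma 6, it projects generically finitely to the closure of $\mathcal E$. So (3) and the Bézout inequality give
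$$\deg\mathcal E\le\deg\overline{Z_1}\le2^Np_r .$$
Equality on the right forces $Z'=\overline{Z_1}$ as sets. Equality on the left forces $\overline{Z_1}\cap\Lambda=\emptyset$. Together they give (NC).

**Sufficiency of (NC).** Assume (NC). We first check that no two discs are homothetic. Suppose that $Q_2=cQ_1$. As $m_1\ge2$, there is a $u$ with $q_1(u)=0$ and $A_1^Tu\ne0$. Then $y=(cA_1^Tu,-A_2^Tu,0,\dots,0)$ violates (NC). Hence Lemma 7 applies.

Next we show that $\dim\Gamma_0\le r$. The cone $\Gamma_0$ meets $\ker\Sigma$ only at $0$, so $\Sigma|_{\Gamma_0}$ is finite. Let $C$ be a component of $\Gamma_0$, let $y$ be a general point of $C$, and let $\dot y\in T_yC$.

If $y_i=0$, then the $i$-th block vanishes identically on $C$, and so $\dot y_i=0$. If $y_i\neq0$, differentiating $y_i\cdot y_i=0$ gives $\dot y_i\in y_i^\perp$. Thus $\Sigma(T_yC)\subseteq\Theta(y)$. By finiteness, generic smoothness and (1),
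$$\dim C=\dim\Sigma(C)=\dim\Sigma(T_yC)\le r .$$

So the part of $Z'$ at infinity has dimension at most $r-1$. Every component of $Z'$ has dimension at least $r$, because $Z'$ is cut out of $\overline\Gamma$ by $N$ equations. Hence $Z'$ is a proper intersection whose only component is $\overline Z$. It is generically reduced by Lemma 5, so Bézout's theorem gives $\deg\overline Z=2^Np_r$.

Finally, $\overline Z\cap\Lambda=\emptyset$ and $\Sigma|_Z$ is birational. By (3), $\deg\mathcal E=2^Np_r$. ∎

## 5. Transversality and polar degrees

### Proof of Theorem 1(c)

Suppose that $y\ne0$ violates (NC), and let $S=\{i:y_i\ne0\}$. Write $y=\lim_n(\lambda_i^{(n)}A_i^Tu^{(n)})_i$. For large $n$, the tuples $(A_i^Tu^{(n)})_{i\in S}$ are nonzero elements of the linear space $\{(A_i^Tu)_{i\in S}:u\in\mathbb C^d\}$. Rescale them to Hermitian norm one and pass to a convergent subsequence. We obtain a vector $u$ with
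$$A_i^Tu=c_iy_i\quad(i\in S),\qquad\text{not all }c_i=0 .$$
If $c_i\ne0$, then $i\in I(u)$ and $A_iy_i=c_i^{-1}Q_iu$. If $c_i=0$, then $i\in J(u)$ and $A_iy_i\in L_{J(u)}$. So $\Sigma y=0$ gives
$$\sum_{i\in S,\ c_i\ne0}c_i^{-1}Q_iu\in L_{J(u)},$$
and (T) fails. Thus (T) implies (NC).

The discs with prescribed spans $L_i$ correspond to the forms $q_i(u)=A_i^Tu\cdot G_iA_i^Tu$ with $G_i$ positive definite. Such $G_i$ are Zariski dense among complex symmetric matrices.

Fix $J$, and let $O_J=\{[u]:J(u)=J\}$, an open subset of $\mathbb P(L_J^\perp)$. For $i\notin J$, varying $G_i$ gives a base-point-free linear system on $O_J$. By Bertini's theorem, for general $G_i$, every subfamily of the hypersurfaces $\{q_i=0\}$, $i\notin J$, meets transversally on $O_J$. The differential of $q_i$ at $u$ is $2Q_iu$. Independence of these linear forms on $L_J^\perp$ means independence modulo $L_J$. There are finitely many $J$, so (T) holds for general $G_i$.

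Finally, (T) defines a constructible subset of the space of all tuples of complex full-rank matrices $(A_i)$. For any such tuple, the Bertini argument shows that this subset contains $(A_iR_i)_i$ for general $R_i\in GL_{m_i}(\mathbb C)$. So the subset is dense, and therefore contains a dense Zariski open set. ∎

### Proof of Theorem 1(d)

By part (c) and §4, no two discs are homothetic, so Lemma 7 applies. The image of $\operatorname{Con}$ in $\check{\mathbb P}^d$ is then $\{[u:\sum t_i]:[u:t]\in X\}$, on which $u\ne0$. Hence $[u]$ defines a morphism $\rho:\operatorname{Con}\to\mathbb P^{d-1}$, and $\beta$ is the pullback of the hyperplane class.

Over a dense open set $B\subseteq\mathbb P^{d-1}$, the map (2) identifies $\rho$ with the étale cover $X^\circ\to\mathbb P^{d-1}$. Thus $\delta_0=2^N=2^Np_0$. For $k>r$ we have $\delta_k=0=p_k$.

Let $1\le k\le r$. Choose a general real subspace $V$ of dimension $k+1$, with orthogonal projection $\pi$. We use the same letters for their complexifications. The body $\pi\mathcal D\subset V$ is a discotope with quadratic forms $q_i|_V$.

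*Step 1: the degree for $\pi\mathcal D$.* We have $\dim\pi L_I=\min(k+1,\dim L_I)$. So the projected discs have dimension at least two, and their set $P$ is $\{a\in P:|a|\le k\}$.

They also satisfy (T). Indeed, by (T) for $\mathcal D$, each stratum $\{u\neq0:I(u)=I,\ J(u)=J\}$ is a smooth cone. Its tangent space at $u$ is
$$K=L_J^\perp\cap\bigcap_{i\in I}(Q_iu)^\perp.$$
A general $V$ is transversal to all strata. So at each nonzero $u\in V$ we have $K+V=\mathbb C^d$, and hence $K+(V\cap L_J^\perp)=L_J^\perp$. Thus the forms $Q_iu$, $i\in I$, remain independent on $V\cap L_J^\perp$. This is (T) for $\pi\mathcal D$.

By parts (a)–(c), $\mathcal E(\pi\mathcal D)$ is a hypersurface in $V$ of degree $2^Np_k$.

*Step 2: the cycle $\beta^{d-1-k}$.* Put $\operatorname{Con}_V=\rho^{-1}(\mathbb PV)$. All its components have dimension at least $k$. The set $\operatorname{Con}\setminus\rho^{-1}(B)$ has dimension at most $d-2$. For general $V$ it therefore meets $\operatorname{Con}_V$ in dimension at most $k-1$.

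So $\operatorname{Con}_V$ is generically reduced of pure dimension $k$, and represents $\beta^{d-1-k}$. It is birational to $X^\circ\cap\{u\in V\}$, which is the variety $X^\circ$ of $\pi\mathcal D$. The map $\gamma$ of $\pi\mathcal D$ is the restriction of $\pi\gamma$. By Lemma 7 for $\pi\mathcal D$, the map
$$\operatorname{Con}_V\dashrightarrow\overline{\mathcal E(\pi\mathcal D)},\qquad([x:x_0],[u:s])\mapsto[\pi x:x_0] \tag{4}$$
is birational.

*Step 3: the map (4) has no base points.* A base point has $x_0=0$, $x\in V^\perp$ and $u\in V$. The set $\operatorname{Con}\cap\{x_0=0\}$ has dimension at most $d-2$. It maps to the flag variety $\{([x],[u]):u\cdot x=0\}$, which is homogeneous under $GL_d$ and has dimension $2d-3$. In this flag variety, $\mathbb PV^\perp\times\mathbb PV$ is empty or has codimension $d-1$. By Kleiman's theorem on general translates [Kl], it misses the image of $\operatorname{Con}\cap\{x_0=0\}$ for general $V$.

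So (4) is a birational morphism given by sections of $\alpha$. Hence
$$\delta_k=\int_{\operatorname{Con}_V}\alpha^k=\deg\mathcal E(\pi\mathcal D)=2^Np_k. \qquad ∎$$

## 6. General position: proof of Theorem 2

For $u\ne0$ we have $L_{J(u)}\subseteq u^\perp$. So (G) forces the sum $L_{J(u)}$ to be direct. Equivalently,
$$w\mapsto(A_j^Tw)_{j\in J(u)}\quad\text{is surjective, over $\mathbb C$ and over $\mathbb R$.} \tag{5}$$

**(a)** Let $x=\Sigma y\in\partial\mathcal D$, where the $y_i$ are real unit vectors. Choose an outer normal $u\ne0$ of $\mathcal D$ at $x$. Each $A_iy_i$ maximizes $u$ on $D_i$, so $y_i=A_i^Tu/\sqrt{q_i(u)}$ for $i\notin J(u)$. By (5), there is a real $w$ with $A_j^Tw=y_j$ for $j\in J(u)$.

For small $\varepsilon>0$ we have $u+\varepsilon w\in\mathcal U$, and $g(u+\varepsilon w)\to y$ as $\varepsilon\to0$. So $x$ is a limit of exposed points. Hence $\mathcal S=\mathcal E$.

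Under (G), the definition of $P$ becomes
$$P=\{a:\ 0\le a_i\le m_i-1,\ |a|\le d-1\}. \tag{6}$$
This gives the value of $r$. Next we claim that
$$\Gamma=\{y\in W:\Theta(y)\ne\mathbb C^d\}. \tag{7}$$
The inclusion $\subseteq$ follows from (1). Conversely, let $0\ne u\perp\Theta(y)$. Then $A_i^Tu\in\mathbb Cy_i$ whenever $y_i\ne0$. So for $i\notin J(u)$ we can write $y_i=\lambda_iA_i^Tu$. Choose $w$ with $A_j^Tw=y_j$ for $j\in J(u)$, and put $\lambda_j=1/\varepsilon$ for these $j$. Then $(\lambda_iA_i^T(u+\varepsilon w))_i\to y$ as $\varepsilon\to0$, so $y\in\Gamma$.

At $y\in\Omega$, the image of the differential of $\Sigma|_\Omega$ is $\Theta(y)$. So (7) gives $\operatorname{crit}\Sigma=Z$, and Theorem 1(a) finishes the proof.

**(b)** Combine (6) with Theorem 1(b) and (c).

**(c)** Here $r=d-1$ and $p_r=\binom N{d-1}$, so we must identify (NC). A nonzero $y_i\in\mathbb C^2$ with $y_i\cdot y_i=0$ is a multiple of $(1,\pm\sqrt{-1})$, and it satisfies $y_i^\perp=\mathbb Cy_i$. So if all $y_i\cdot y_i=0$, then $\Theta(y)$ is the span of the vectors $A_iy_i$.

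By (7), condition (NC) fails exactly when some family of vectors $b_i\pm\sqrt{-1}\,c_i$ with distinct indices is dependent and does not span $\mathbb C^d$. Such a family contains a dependent subfamily of size at most $d$. Conversely, a dependent family of size at most $d$ does not span $\mathbb C^d$.

**(d)** By Lemma 7, $\mathcal S$ is birational to $X$. Fix $[u:t]\in X$. Consider the functions $q_i$ for $i\in I(u)$, together with the entries of $z_j=A_j^Tu$ for $j\in J(u)$. By (T) and (5), their differentials at $u$ are independent. These differentials annihilate $u$, so they remain independent on an affine chart of $\mathbb P^{d-1}$. The functions are therefore part of a local coordinate system.

Hence $X$ is locally analytically the product of a smooth germ and the ordinary double points
$$\{t_j^2=z_j\cdot z_j\},\qquad j\in J(u).$$
Each of these is normal and is resolved by one blow-up, with discrepancy $m_j-2\ge0$. The product of these resolutions shows that $X$ has canonical singularities.

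Adjunction gives $\omega_X=\mathcal O_X(2N-(d+N))=\mathcal O_X(N-d)$. So the $n$-th plurigenus of a resolution of $X$ is $h^0(X,\mathcal O_X(n(N-d)))$. This gives the Kodaira dimension. ∎

## 7. Real points and segments

### Proof of Theorem 3

A sum of homothetic discs is a disc, and merging them changes neither $\mathcal D$ nor $\mathcal E$. So in (a) and (b) we may assume that Lemma 7 applies. In (c) it applies because of (T).

**(a)** There is a dense Zariski open set $\mathcal E^0\subseteq\mathcal E$ whose points have exactly one preimage in $Z$. Since $Z$ is stable under conjugation, the preimage of a real point of $\mathcal E^0$ is a tuple of real unit vectors. So that point lies in $\mathcal D$.

The smooth real points of $\mathcal E$ form a manifold of dimension $r$, and the real points of $\mathcal E\setminus\mathcal E^0$ have smaller dimension. As $\mathcal D$ is closed, all smooth real points lie in $\mathcal D$.

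Conversely, $(\Sigma g)^{-1}(\operatorname{Sing}\mathcal E)$ is a proper analytic subset of the connected set $\mathcal U$. So every exposed point is a limit of smooth real points of $\mathcal E$. The closed convex hull of the exposed points is $\mathcal D$.

**(b)** For $d=2$, condition (G) is automatic, so $\mathcal S=\mathcal E$. It suffices to show that every real point $x\in\mathcal E$ lies in $\mathcal D$. The point $x$ is a limit of values of $\gamma$. By compactness, we may assume that their arguments converge to some $[u:t]\in X$. Then $u\cdot x=\sum t_i$.

If $[u]$ is real, take $u$ real. Then all $q_i(u)>0$, so the $t_i$ are real and nonzero. Hence $x=\gamma(u,t)\in\mathcal D$.

Otherwise, the map $x'\mapsto u\cdot x'$ is injective on $\mathbb R^2$. We construct real vectors $\eta_i$ with $|\eta_i|\le1$ and $u\cdot A_i\eta_i=t_i$. If $t_i=0$, take $\eta_i=0$. If $t_i\neq0$, write $A_i^Tu/t_i=a+\sqrt{-1}\,b$ with $a,b$ real. Then $|a|^2=1+|b|^2$ and $a\cdot b=0$, so $\eta_i=a/|a|^2$ works. By injectivity, $x=\sum A_i\eta_i\in\mathcal D$.

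**(c)** Choose $0\ne u_0\in\mathbb C^d$ with $q_1(u_0)=\dots=q_{d-1}(u_0)=0$. Put $I=I(u_0)$, $J=J(u_0)$ and $H=u_0^\perp$. The space $L_J$ and the vectors $v_i=Q_iu_0$, $i\in I$, lie in $H$. So (T) and (5) give
$$|I|+2|J|\le d-1\le|I|+|J| .$$
Hence $J=\emptyset$, $I=\{1,\dots,d-1\}$, and $v_1,\dots,v_{d-1}$ is a basis of $H$.

The number $\omega_i=\bar u_0\cdot v_i$ is the squared Hermitian norm of $A_i^Tu_0$, so it is positive. We have
$$H\cap\bar H=\Big\{\sum z_iv_i:\ \sum\omega_iz_i=0\Big\}.$$
Since $d-1\ge2$, no coordinate $z_i$ vanishes identically on this space. The space is stable under conjugation, so its real vectors are Zariski dense in it. We can therefore choose $c\in(\mathbb C^*)^{d-1}$ such that the nonzero vector $v=\sum c_iv_i$ is real.

The real-linear map $\operatorname{Im}:H\to\mathbb R^d$ has kernel $H\cap\mathbb R^d$, of dimension $d-2$. As $\dim_{\mathbb R}H=2d-2$, this map is surjective.

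The differentials of $q_1,\dots,q_{d-1}$ at $u_0$ are independent. So there is a holomorphic germ $u(s)$, $s\in\mathbb C^{d-1}$, with $u(0)=u_0$ and $q_i(u(s))=s_i$ for $i<d$. For $j\ge d$ we have $q_j(u_0)\ne0$, and we choose a holomorphic square root $t_j(s)$ of $q_j(u(s))$. For $z$ near $c$ and real $\varepsilon$ near $0$, put $s_i=\varepsilon^2/z_i^2$ and
$$F(z,\varepsilon)=\sum_{i<d}z_iQ_iu(s)+\varepsilon\sum_{j\ge d}\frac{Q_ju(s)}{t_j(s)} .$$
For $\varepsilon\ne0$, setting $t_i=\varepsilon/z_i$ for $i<d$ gives $F(z,\varepsilon)/\varepsilon=\gamma(u(s),t)\in\mathcal E$.

Since $F(z,0)=\sum z_iv_i$, the function $\operatorname{Im}F$ vanishes at $(c,0)$, and its differential in $z$ is surjective there. The implicit function theorem gives $z(\varepsilon)\to c$ with $F(z(\varepsilon),\varepsilon)$ real. These vectors tend to $v\neq0$. So the real points $F(z(\varepsilon),\varepsilon)/\varepsilon$ of $\mathcal E=\mathcal S$ are unbounded. ∎

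The dice is an explicit counterexample. There $q_1=u_2^2+u_3^2$, $q_2=u_1^2+u_3^2$ and $q_3=u_1^2+u_2^2$. Take $u=(1,1,\sqrt{\tau^2-1})$ and $t=(\tau,-\tau,\sqrt2)$ with $\tau\ne0$. Then
$$\gamma(u,t)=\Big(\tfrac1{\sqrt2}-\tfrac1\tau,\ \tfrac1{\sqrt2}+\tfrac1\tau,\ 0\Big).$$
So the surface $\mathcal S$ of the dice contains the whole line $\{x_1+x_2=\sqrt2,\ x_3=0\}$.

### Proof of Corollary 4

The proof that $\mathcal S=\mathcal E$ in Theorem 2(a) does not use $m_i\ge2$. So the purely nonlinear part of $\mathcal D'$ is the Zariski closure of its exposed points.

The hyperplanes orthogonal to the $n$ generic segments cut $\mathbb R^d$ into $2\sum_{k=0}^{d-1}\binom{n-1}k$ open chambers $C$, by Schläfli's formula. These chambers correspond bijectively to the vertices $v_C$ of the sum of the segments. With $g$, $\mathcal U$ and $\mathcal E$ those of $\mathcal D$, the set of exposed points of $\mathcal D'$ is
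$$\bigcup_C\big(v_C+\Sigma g(C\cap\mathcal U)\big).$$
By the identity theorem on $\mathcal U$, its Zariski closure is $\bigcup_C(v_C+\mathcal E)$.

These translates are distinct. Otherwise a nonzero real translation would preserve the set of smooth real points of $\mathcal E$, which is nonempty and bounded by Theorem 3(a). ∎
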